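\documentclass[11pt, a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=3.2cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemme}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rel}{\mathcal{R}}
\newcommand{\im}{\mathcal{I}}
\newcommand{\vt}{\mathbf{t}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\bgamma}{\boldsymbol{\gamma}}
\newcommand{\iconv}{\mathrm{IntConv}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1.--}}

\title{Kuiper Relations without Cut-off Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Theillière proved that codimension one immersions and totally real immersions
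define {\it relative Kuiper relations}: the loops needed to solve them by Convex
Integration can be chosen, once and for all, as linear images of arcs of circle.
We give a short proof of this theorem. The arc keeps a fixed opening and its
radius is an explicit quadratic function of the holonomy defect. A single
elementary inequality then shows that the loops lie in the relation and that they
contract along straight lines.
\end{abstract}

\section*{General introduction}

\head{Context and motivation} To solve a differential relation by Gromov's Convex
Integration~\cite{Gromov,Spring}, one needs loops with values in the relation and
with prescribed averages. The general theory produces such loops from a given
formal solution, with no control on their shape. In~\cite{Th}, Theillière singles
out the {\it Kuiper relations}, for which one family of loops, modelled on a fixed
pattern, serves all formal solutions at the same time. Her Corrugation Process
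then becomes a closed formula. The main theorem of~\cite{Th} provides two such
relations, and our purpose is to simplify its proof.

\head{The original proof} The loops depend on a formal derivative $L(u)$ and on an
average $w$, and they have to become constant when $w=L(u)$. In
\cite[Section~3]{Th} they are arcs of non-zero radius, which are made constant by
reducing their opening angle to zero. This leads to three regions in the space of
parameters, to a cut-off function depending on a threshold $\delta$, and to a
continuity argument in the transition region. The base point of the loop is then
joined to $L(u)$ by concatenating two or three paths, according to the region.

\head{Shrinking the radius} We keep the angle fixed and let the radius go to zero,
as the square of the distance from $w$ to $L(u)$ in a suitable complex coordinate.
With this choice, the whole segment from $L(u)$ to any point of the loop lies in
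the relation. The regions, the cut-off, the continuity argument and the
concatenations all disappear, and the same family works for every $\delta$.

\head{Earlier work} The theorem, the definitions and the pattern are those
of~\cite{Th}. We also take from there the plane in which the loops are drawn, the
use of an arc centered at $w$, and the remark that both relations have the same
kind of slices. That these slices are complements of codimension two subspaces is
classical~\cite{Gromov}. Arcs of circle averaged by a Bessel function come from the
construction of isometric maps~\cite{CDS,BJLT}. The relation of
$\epsilon$-isometric maps is shown to be Kuiper, for another pattern,
in~\cite{ThEps}, and an explicit loop in a star-shaped slice of a different
relation appears in~\cite{MT}. The general construction of loops in~\cite{DMN}
contracts them to their base points but does not prescribe their shape. We know of
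no proof of Theorem~\ref{th1} other than Theillière's. What we add is the choice of
the radius and the inequality~\eqref{eq_key}.

\section*{Presentation of the results}

\head{Framework} Manifolds and the structures they carry are smooth. We write
$\sigma=(x,y,L)$, with $L:T_xM\to T_yW$ linear, for a point of the jet space
$J^1(M,W)$. The {\it immersion relation} $\im(M,W)$ consists of the jets with $L$
injective. If $J$ is an almost complex structure on $W$, the {\it totally real
relation} $\im_{TR}(M,W)$ consists of the jets with $L$ injective and
$T_yW=L(T_xM)\oplus JL(T_xM)$. Both are open.

\head{Main result} Let $J_0(\alpha)=\int_0^1\cos(\alpha\cos 2\pi t)\,dt$ be the
Bessel function and let $\alpha_0\approx 2.4$ be its first positive zero. The only
numerical fact we need is\footnote{Averaging $\cos x\leq 1-x^2/2+x^4/24$ gives
$J_0(\alpha)\leq(1-\alpha^2/8)^2$, hence $\alpha_0\leq\sqrt 8<\pi$.}
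$\alpha_0<\pi$. The pattern is the map $c:[0,\alpha_0]\times\R/\Z\to\R^3$ given by
$$c(\alpha,t)=\Big(\cos(\alpha\cos 2\pi t)-J_0(\alpha),\
\sin(\alpha\cos 2\pi t),\ 1\Big).$$
Its average in $t$ is $(0,0,1)$, by the definition of $J_0$ and because the second
component changes sign under $t\mapsto t+\frac12$.

\begin{thm}[{Theillière, \cite[Theorem~1]{Th}}]\label{th1}
In each of the two cases below, $\rel$ is a relative Kuiper relation for the
pattern $c$.
\begin{enumerate}
\item $\rel=\im(M,W)$, where $M$ and $W$ are orientable and $\dim W=\dim M+1$.
\item $\rel=\im_{TR}(M,W)$, where $(W,J)$ is almost complex and $\dim W=2\dim M$.
\end{enumerate}
\end{thm}

\noindent
The definitions are recalled in Section~\ref{sec_def}. The proof is
Section~\ref{sec_proof}; it uses no result from the literature.

\head{Two complements} Section~\ref{sec_compl} is not needed for
Theorem~\ref{th1}. It gives the Corrugation Process associated with our loops, and
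it shows that the method also yields a family whose radius never vanishes, as
in~\cite{Th}.

\tableofcontents

\section{Differential relations}\label{sec_def}

The notions of this section are those of \cite[Section~2]{Th}. Let
$\rel\subset J^1(M,W)$. We fix an open set $U\subset M$, a submersion
$\varphi:U\to\R$ and a vector field $u$ on $U$ with $d\varphi(u)=1$. For
$\sigma=(x,y,L)\in\rel$ with $x\in U$, and for $v\in T_yW$, we put
$$\lambda:=d\varphi_x,\qquad \vt:=L(u_x),\qquad L_v:=L+(v-\vt)\otimes\lambda .$$
The {\it slice} $\rel(\sigma)$ is the path component of $\vt$ in
$\{v\in T_yW \mid (x,y,L_v)\in\rel\}$. We denote by $\iconv(\rel)$ the space of
pairs $(\sigma,w)$ where $w$ belongs to the convex hull of $\rel(\sigma)$.

\begin{defn}\label{def_loops}
Consider a family of loops $\bgamma(\sigma,w):\R/\Z\to T_yW$ indexed by
$\iconv(\rel)$. It is {\it surrounding} if, for all $(\sigma,w)$,
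\begin{itemize}
\item[(1)] the loop $\bgamma(\sigma,w)$ takes its values in $\rel(\sigma)$,
\item[(2)] its average is $w$,
\item[(3)] its base point $\bgamma(\sigma,w)(0)$ is joined to $\vt$ by a path
$s\mapsto H(\sigma,w,s)$ in $\rel(\sigma)$, the map $H$ being continuous on
$\iconv(\rel)\times[0,1]$.
\end{itemize}
It is {\it $c$-shaped} if there are linear maps $\mathbf{e}(\sigma,w):\R^3\to T_yW$
and numbers $\mathbf{a}(\sigma,w)\in[0,\alpha_0]$ such that
$$\bgamma(\sigma,w)(t)=\mathbf{e}(\sigma,w)\big(c(\mathbf{a}(\sigma,w),t)\big).$$
It is {\it $\delta$-relative} if $\bgamma(\sigma,w)\equiv w$ whenever $w=\vt$ and
$w$ is at distance at least $\delta$ from $T_yW\setminus\rel(\sigma)$.
\end{defn}

\begin{defn}
We call $\rel$ a {\it relative Kuiper relation} for $c$ if, for every
$(U,\varphi,u)$ and every small $\delta>0$, it admits a surrounding, $c$-shaped and
$\delta$-relative loop family.
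\end{defn}

\noindent
In~\cite{Th} the family is required to have a finite order of differentiability.
Below, $\bgamma$, $H$, $\mathbf{e}$ and $\mathbf{a}$ are $C^\infty$ jointly in all
their variables.

\section{Proof of Theorem~\ref{th1}}\label{sec_proof}

\subsection{A complex coordinate for the slices}

\begin{lemme}\label{lem_slice}
In both cases of Theorem~\ref{th1}, there are a vector $\vn\in T_yW$ and an
$\R$-linear map $z:T_yW\to\C$, depending smoothly on $\sigma$, such that
$$z(\vt)=1,\qquad z(\vn)=i,\qquad \rel(\sigma)=\{v\in T_yW\mid z(v)\neq0\}.$$
\end{lemme}

\begin{proof}
Note that the image of $L_v$ is $L(\ker\lambda)+\R v$.

{\it Case 1.} Choose orientations of $M$ and $W$ and a Riemannian metric on $W$.
Let $\vn$ be the positive unit normal of the oriented hyperplane $L(T_xM)$, and put
$$z\big(L(X)+b\,\vn\big):=\lambda(X)+ib\qquad(X\in T_xM,\ b\in\R).$$
Then $\ker z=L(\ker\lambda)$, so $L_v$ is injective if and only if $z(v)\neq0$.

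{\it Case 2.} Let $\vn:=J\vt$, and put
$$z\big(L(X)+JL(Y)\big):=\lambda(X)+i\lambda(Y)\qquad(X,Y\in T_xM).$$
Then $\ker z=L(\ker\lambda)\oplus JL(\ker\lambda)$ is a complex hyperplane. The
complex span of the image of $L_v$ is $\ker z+\R v+\R Jv$, so $L_v$ is totally real
if and only if $z(v)\neq0$.

In both cases $\vn$ and $z$ are smooth in $\sigma$, and $\{z\neq0\}$ is path
connected.
\end{proof}

\noindent
In particular the convex hull of $\rel(\sigma)$ is $T_yW$, so $w$ is arbitrary in
what follows.

\subsection{The loop family}

For $(\sigma,w)\in\iconv(\rel)$ and $t\in\R/\Z$, we set
$$\zeta:=z(w)-1,\qquad \rho:=\frac{|\zeta|^2}{1+\cos\alpha_0},\qquad
\theta:=\alpha_0\cos 2\pi t,$$
and we define the smooth family (see Figure~\ref{fig})
\begin{equation}\label{eq_gamma}
\boxed{\ \bgamma(\sigma,w)(t):=w+\rho\,\big(\cos\theta\;\vt+\sin\theta\;\vn\big).\ }
\end{equation}

\begin{lemme}\label{lem_segment}
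For every $t$, the segment from $\vt$ to $\bgamma(\sigma,w)(t)$ lies in
$\rel(\sigma)$.
\end{lemme}

\begin{proof}
Let $s\in[0,1]$. The image under $z$ of $(1-s)\vt+s\bgamma(\sigma,w)(t)$ is
$1+s\rho e^{i\theta}+s\zeta$, and we must show that it is not zero. If $s\zeta=0$,
it equals $1$. Otherwise, since $\cos\theta\geq\cos\alpha_0$,
\begin{equation}\label{eq_key}
|1+s\rho e^{i\theta}|^2=(1-s\rho)^2+2s\rho\,(1+\cos\theta)
\ \geq\ 2s|\zeta|^2\ >\ |s\zeta|^2. \qedhere
\end{equation}
\end{proof}

\head{Shape} As $J_0(\alpha_0)=0$, we have
$c(\alpha_0,t)=(\cos\theta,\sin\theta,1)$. Hence $\bgamma$ is $c$-shaped, with
$\mathbf{a}\equiv\alpha_0$ and with $\mathbf{e}(\sigma,w)$ sending the standard
basis of $\R^3$ to $(\rho\vt,\rho\vn,w)$.

\head{Surrounding property} The average of $c$ is $(0,0,1)$, which gives Point~(2)
of Definition~\ref{def_loops}. Lemma~\ref{lem_segment} gives Point~(1), and also
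Point~(3) with
$$H(\sigma,w,s):=(1-s)\,\bgamma(\sigma,w)(0)+s\,\vt .$$

\head{Relative property} If $w=\vt$ then $\rho=0$ and $\bgamma(\sigma,w)\equiv w$.
Thus $\bgamma$ is $\delta$-relative for every $\delta>0$. Theorem~\ref{th1} is
proved.\hfill$\square$

\begin{figure}[!ht]
\centering
\begin{tikzpicture}[scale=0.7]
\draw[very thick] (-4.2,0) -- (0,0);
\draw[thick,blue] (0.4,0.7) ++(-137.8:3.28) arc (-137.8:137.8:3.28);
\foreach \a in {-137.8,-90,-45,0,45,90,137.8}
  {\draw[gray,dashed] (0.4,0.7) ++(\a:3.28) -- (1,0);}
\fill (0,0) circle (2.5pt) node[below left] {$0$};
\fill (1,0) circle (2.5pt) node[below right] {$1$};
\fill (0.4,0.7) circle (2.5pt) node[left] {$z(w)$};
\end{tikzpicture}
\caption{\footnotesize\textbf{The loop in the coordinate $z$.} The half-line
$(-\infty,0]$ avoids the arc by passing through its gap, so the segments from
$1=z(\vt)$ to the arc miss the origin.}\label{fig}
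\end{figure}

\section{Complements}\label{sec_compl}

\subsection{Expression of the Corrugation Process}

Take $W=\R^n$ in either case of Theorem~\ref{th1}. Let
$\mathfrak{S}:x\mapsto(x,f_0(x),L_x)$ be a smooth section of $\rel$ over $U$.
Evaluating at $(\sigma,w)=(\mathfrak{S}(x),df_0(u_x))$ turns $\rho$, $\vt$, $\vn$
into functions of $x$, and $\bgamma$ into a family $\gamma(x,t)$. The Corrugation
Process of~\cite{Th} adds to $f_0(x)$ the term
$\frac1N\int_0^{N\varphi(x)}(\gamma(x,t)-df_0(u_x))\,dt$. For the
family~\eqref{eq_gamma}, the result is
$$f_1=f_0+\frac{\rho}{N}\Big(k_c(N\varphi)\,\vt+k_s(N\varphi)\,\vn\Big),\qquad
(k_c+ik_s)(t):=\int_0^te^{i\alpha_0\cos 2\pi s}\,ds .$$
It involves only two fixed $1$-periodic functions of one variable. Moreover, the
formal solution can be deformed linearly.

\begin{prop}
Let $K\subset U$ be compact. For $N$ large enough, the sections
$$\mathfrak{S}_s:=\Big(x,\ (1-s)f_0+sf_1,\
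L+s\big(df_1(u)-L(u)\big)\otimes d\varphi\Big),\qquad s\in[0,1],$$
map $K$ into $\rel$. They coincide with $\mathfrak{S}$ at the points where
$df_0(u)=L(u)$.
\end{prop}

\begin{proof}
On $K$ we have $f_1=f_0+O(1/N)$ and $df_1(u)=\gamma(\cdot,N\varphi)+O(1/N)$. So
$\mathfrak{S}_s(K)$ lies within $O(1/N)$ of the compact set of jets
$$\Big(x,\ f_0(x),\ L_x+s\big(\gamma(x,t)-L_x(u_x)\big)\otimes d\varphi_x\Big),
\qquad(x,s,t)\in K\times[0,1]\times\R/\Z .$$
By Lemma~\ref{lem_segment}, this set is contained in the open set $\rel$. Finally,
$\rho$ and $d\rho$ vanish where $df_0(u)=L(u)$, so that $j^1f_1=j^1f_0$ there.
\end{proof}

\subsection{A family with non-vanishing radius}

Definition~\ref{def_loops} puts no rank condition on $\mathbf{e}$, and the vectors
$\rho\vt$ and $\rho\vn$ vanish when $\zeta=0$. In the construction of~\cite{Th},
the corresponding two vectors are always independent. This extra feature can be
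kept, still without cut-off. We tie the radius to the angle by $rJ_0(\alpha)=1$, as
is done for isometric maps~\cite{CDS,BJLT}.

\begin{prop}
Let $\epsilon:=(\sin\alpha_0)/\alpha_0$ and
$$\mathbf{a}:=\frac{\alpha_0|\zeta|^2}{\epsilon^2+|\zeta|^2},\qquad
r:=\frac1{J_0(\mathbf{a})}\geq1 .$$
The $c$-shaped family defined by $\mathbf{a}$ and by the vectors $(r\vt,r\vn,w)$ is
smooth, surrounding, and $\delta$-relative for every $\delta>0$.
\end{prop}

\begin{proof}
Since $0\leq\mathbf{a}<\alpha_0$, the function $r$ is well defined and smooth. The
average of the loop is $w$. If $w=\vt$, then $\mathbf{a}=0$ and the loop is
constant. It remains to prove the conclusion of Lemma~\ref{lem_segment}. Now
$\theta=\mathbf{a}\cos2\pi t$, the image of the loop under $z$ is
$\zeta+re^{i\theta}$, and we need $(1-s)+sre^{i\theta}+s\zeta\neq0$ for $0<s\leq1$.
For every $b\geq0$ we have
$|b+e^{i\theta}|^2\geq b^2+2b\cos\alpha_0+1\geq\sin^2\alpha_0$, whence
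$$|(1-s)+sre^{i\theta}|\geq sr\sin\alpha_0 .$$
On the other hand, $|J_0'|\leq1$ gives $J_0(\mathbf{a})\leq\alpha_0-\mathbf{a}$, so
$$\frac{|\zeta|}{r}\leq\frac{\alpha_0\,\epsilon^2|\zeta|}{\epsilon^2+|\zeta|^2}
\leq\frac{\alpha_0\,\epsilon}{2}<\sin\alpha_0 .$$
Therefore $|s\zeta|<|(1-s)+sre^{i\theta}|$.
\end{proof}

\begin{thebibliography}{BJLT12}

\bibitem[BJLT12]{BJLT} V.~Borrelli, S.~Jabrane, F.~Lazarus and B.~Thibert,
{\it Flat tori in three-dimensional space and convex integration},
Proc. Natl. Acad. Sci. USA 109 (2012), 7218--7223.

\bibitem[CDS12]{CDS} S.~Conti, C.~De~Lellis and L.~Székelyhidi~Jr.,
{\it $h$-principle and rigidity for $C^{1,\alpha}$ isometric embeddings},
in Nonlinear Partial Differential Equations, Abel Symp. 7, Springer, 2012, 83--116.

\bibitem[Gro86]{Gromov} M.~Gromov, {\it Partial Differential Relations},
Springer, 1986.

\bibitem[MDN22]{DMN} P.~Massot, F.~van~Doorn and O.~Nash,
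{\it Formalising the $h$-principle and sphere eversion}, arXiv:2210.07746.

\bibitem[MT21]{MT} P.~Massot and M.~Theillière,
{\it Holonomic approximation through convex integration}, arXiv:2107.04344.

\bibitem[Spr98]{Spring} D.~Spring, {\it Convex Integration Theory},
Birkhäuser, 1998.

\bibitem[The19]{Th} M.~Theillière,
{\it Convex Integration Theory without Integration}, arXiv:1909.04908;
Math. Z. 300 (2022). Our references and comparisons are to the arXiv text of
September 2019.

\bibitem[The20]{ThEps} M.~Theillière,
{\it Corrugation Process and $\epsilon$-Isometric Maps},
Sémin. Théor. Spectr. Géom. 35 (2017--2019), 245--264; arXiv:2006.05150.

\end{thebibliography}

\end{document}
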